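# A short proof of sharp localization for the Maryland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Jitomirskaya and Yang proved, by a long Green's function analysis, that the Maryland model has pure point spectrum on $\{L\ge\delta(\alpha,\theta)\}$ and that its eigenfunctions decay at rate at least $L-\delta$. We prove this theorem, for all parameters, in about two pages using Fourier series. The main step is a single inequality in which the unknown quantity appears on both sides. We also show that the rate $L-\delta$ is exact for every eigenfunction with $L>\delta$, and we recover the finer estimate at each scale.

## 1. Introduction

Let $\lambda>0$, let $\alpha$ be irrational, and let $\theta\notin\frac12+\alpha\mathbb Z+\mathbb Z$. The Maryland operator
$$(Hu)_k=u_{k+1}+u_{k-1}+\lambda\tan\big(\pi(\theta+k\alpha)\big)\,u_k$$
is self-adjoint in $\ell^2(\mathbb Z)$ on the domain of its potential. The condition on $\theta$ says exactly that the potential is defined.

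Put $t=\theta-\frac12$ and $\|x\|=\operatorname{dist}(x,\mathbb Z)$. Let $p_n/q_n$, $n\ge0$, be the convergents of $\alpha$. With $\ln0=-\infty$, set
$$\delta_n=\frac{\ln\big(q_{n+1}\|q_nt\|\big)}{q_n},\qquad \delta=\delta(\alpha,\theta)=\limsup_{n\to\infty}\delta_n .$$
For real $E$, define $L=L(E)>0$ by
$$4\cosh L=|E+i\lambda-2|+|E+i\lambda+2|. \tag{1}$$
This is the Lyapunov exponent [GFP], but we use only the formula.

**Theorem 1** ([HJY, Theorem 1.2]). *The spectrum of $H$ on $\{E:L(E)\ge\delta\}$ is pure point. Suppose that $L(E)>\delta$ and that $u$ is an eigenfunction at $E$, or more generally a polynomially bounded solution of $Hu=Eu$. Then for every $\varepsilon>0$,*
$$|u_k|<e^{-(L(E)-\delta-\varepsilon)|k|}\qquad\text{for all sufficiently large }|k|.$$

### Previous results

Grempel, Fishman and Prange [GFP] introduced the model and reduced it, by Cayley and Fourier transforms, to a cohomological equation. Figotin and Pastur [FP] and Simon [S] proved localization for Diophantine $\alpha$. Simon also treated the region $L>\beta$, where $\beta=\limsup q_n^{-1}\ln q_{n+1}\ge\delta$. There are two earlier proofs that reach the threshold $\delta$.

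* Jitomirskaya and Liu [JL] introduced $\delta$. They proved that the spectrum is singular continuous on $\{L<\delta\}$ and pure point, with exponentially decaying eigenfunctions, on $\{L>\delta\}$. Their main theorems state no rate. They solve the cohomological equation under a quantization condition on $E$, and separately derive that condition by passing to the limit along auxiliary sequences of return times. A version of the latter argument is in [Liu, §4]. It treats $\beta=0$ and $\beta>0$ separately, and estimates Birkhoff sums of exponential length by a case analysis of Fourier modes.

* Han, Jitomirskaya and Yang [HJY] obtained the rate $L-\delta$. They extend the Green's function method of [JY], using Lagrange interpolation, the positions of the near-singularities of the potential, and separate expansions in several resonant and non-resonant regimes.

The later theorems for general monotone potentials [JK, JLS] concern only the region $L>\beta$.

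### What is new

The new contribution is the proof. I use the classical reduction of [GFP, FP, S] (Step 1) and the standard conclusion from a solved cohomological equation (Step 4). The idea that $\delta$ measures a cancellation between numerators and small denominators in that equation is due to [JL]. The difficult part of the earlier proofs is replaced by two short steps.

* **Step 2** iterates the equation just $q_n$ times and reads off one Fourier coefficient. This bounds the numerator by known quantities plus a small multiple of itself, which is then absorbed.
* **Step 3** treats all small denominators at once by Legendre's criterion. It loses nothing in the exponent, so it gives the rate $L-\delta$ directly.

No Green's functions, transfer matrices, long return times or case distinctions on $\alpha$ are needed. The quantization condition is a by-product. Unlike the method of [HJY], which is intended to extend to other potentials, this proof is specific to the tangent.

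Section 2 contains the whole proof of Theorem 1. Section 3 gives further consequences, including the exactness of the rate.

## 2. Proof of Theorem 1

We use three textbook facts. The first two are in [HW, Chapter X]. The third is in [B], and a short proof is included in the appendix.

**(F1)** $\gcd(p_n,q_n)=\gcd(q_n,q_{n+1})=1$, and $\dfrac1{2q_{n+1}}\le|q_n\alpha-p_n|\le\dfrac1{q_{n+1}}$.

**(F2)** (Legendre) If $p\in\mathbb Z$, $k\ge1$ and $|k\alpha-p|<1/(2k)$, then $p/k$ equals a convergent of $\alpha$.

**(F3)** (Schnol) For spectrally almost every $E$, the equation $Hu=Eu$ has a nonzero polynomially bounded solution.

Write $\mathbf e(x)=e^{2\pi ix}$, so that $4\|x\|\le|\mathbf e(x)-1|\le2\pi\|x\|$ for real $x$. We identify a polynomially bounded sequence $(f_k)$ with the distribution $f(x)=\sum f_k\mathbf e(kx)$ on $\mathbb R/\mathbb Z$. Then $f(x+\alpha)$ has coefficients $\mathbf e(k\alpha)f_k$, and multiplication by a smooth function is convolution of coefficients. For $h>0$, the distribution $f$ extends holomorphically to
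$$S_h=\{x\in\mathbb C/\mathbb Z:\ 2\pi|\operatorname{Im}x|<h\}$$
if and only if $f_k=O(e^{-h'|k|})$ for every $h'<h$.

### Step 0. The index $\delta$ is nonnegative

This is also observed in [HJY]. Suppose $\delta<0$, so that $q_{n+1}\|q_nt\|\to0$. If $z_n$ is an integer nearest to $q_nt$, then
$$|q_{n+1}z_n-q_nz_{n+1}|\le q_{n+1}\|q_nt\|+q_n\|q_{n+1}t\|\to0 .$$
The left side is an integer. Hence $z_n/q_n$ is eventually constant, and so equal to its limit $t$. Thus $q_nt$ and $q_{n+1}t$ are integers for large $n$. By (F1), $t\in\mathbb Z$, which is excluded.

In Steps 1–4, fix $E$ with $L>\delta$ and a polynomially bounded solution $u\ne0$ of $Hu=Eu$. Constants $C$ may depend on $\lambda,\alpha,\theta,E,u$, but not on $n$ or $k$.

### Step 1. A first-order equation

Put
$$a(x)=E+i\lambda-2\cos2\pi x,\qquad b(x)=E-i\lambda-2\cos2\pi x,$$
and $\tau_k=\tan\pi(\theta+k\alpha)$. The equation $Hu=Eu$ gives
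$$(au)_k=\lambda(\tau_k+i)u_k,\qquad (bu)_k=\lambda(\tau_k-i)u_k .$$
We have $(\tau_k-i)/(\tau_k+i)=\mathbf e(t+k\alpha)$. So the nonzero distribution $f=au$ satisfies
$$\mathbf e(t)f(x+\alpha)=b(x)u(x)=\frac{b(x)}{a(x)}f(x). \tag{2}$$

Since $E+i\lambda$ is not real, we can write $E+i\lambda=w+w^{-1}$ with $0<|w|<1$. The right side of (1) is then
$$\frac{|w-1|^2+|w+1|^2}{|w|}=2\big(|w|+|w|^{-1}\big),$$
so $|w|=e^{-L}$. Choose a real $\kappa$ with $w/\bar w=\mathbf e(\kappa)$. We have
$$a(x)=w^{-1}\big(1-w\,\mathbf e(x)\big)\big(1-w\,\mathbf e(-x)\big),$$
and the same formula holds for $b$ with $\bar w$ in place of $w$. In particular, $a$ and $b$ have no zeros in $S_L$. The power series of $\log(1-z)$ gives $b/a=\mathbf e(\kappa)e^{g}$, where $g_0=0$ and, for $k\neq0$,
$$g_k=\frac{w^{|k|}-\bar w^{|k|}}{|k|},\qquad |g_k|=e^{-L|k|}\,\frac{|\mathbf e(k\kappa)-1|}{|k|}. \tag{3}$$
So (2) becomes
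$$f(x+\alpha)=\mathbf e(\kappa-t)\,e^{g(x)}f(x). \tag{4}$$

### Step 2. The key inequality

We claim that, for all $n$,
$$\boxed{\ \|q_n\kappa\|\le C\Big(\|q_nt\|+\frac{q_n}{q_{n+1}}\Big).\ } \tag{5}$$

Fix $m$ with $f_m\ne0$, and $s\ge0$ with $|f_k|\le C(1+|k|)^s$. The norm
$$|\varphi|_s=\sum_k(1+|k|)^s|\varphi_k|$$
is submultiplicative, and $|(\varphi f)_m|\le C|\varphi|_s$.

Write $p/q=p_n/q_n$, $\eta=|q\alpha-p|$, and $G(x)=\sum_{r=0}^{q-1}g(x+r\alpha)$. Iterating (4) gives $f(x+q\alpha)=\mathbf e(q\kappa-qt)e^{G(x)}f(x)$. Taking the $m$-th coefficient, we get
$$\big(\mathbf e(qt-q\kappa+mq\alpha)-1\big)f_m=\big((e^G-1)f\big)_m .$$
It follows that
$$\|qt-q\kappa+mq\alpha\|\le C|G|_s. \tag{6}$$
Indeed, if $|G|_s\le1$ then $|e^G-1|_s\le2|G|_s$, and if $|G|_s>1$ then (6) is trivial.

Now $G_k=g_k\sum_{r=0}^{q-1}\mathbf e(rk\alpha)$. Replacing $\alpha$ by $p/q$ changes each term of this sum by at most $2\pi|k|\eta$. After the replacement, the sum is $q$ if $q\mid k$ and $0$ otherwise. For $k=\ell q\ne0$, formula (3) and the bound $\|\ell q\kappa\|\le|\ell|\,\|q\kappa\|$ give $q|g_k|\le2\pi e^{-L|k|}\|q\kappa\|$. Therefore
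$$|G|_s\le 2\pi q\eta\sum_k(1+|k|)^s|kg_k|+2\pi\|q\kappa\|\sum_{|k|\ge q}(1+|k|)^se^{-L|k|}.$$
The first sum is a finite constant, and the second tends to $0$ as $n\to\infty$. Inserting this in (6) and using $\|mq\alpha\|\le|m|\eta$, we obtain
$$\|q\kappa\|\le\|qt\|+Cq\eta+o(1)\,\|q\kappa\| .$$
For large $n$, the last term is absorbed into the left side. Since $\eta\le1/q_{n+1}$, this proves (5) for large $n$. Enlarging $C$ covers the remaining $n$.

### Step 3. Small denominators

Define $\psi_0=0$ and $\psi_k=g_k/(\mathbf e(k\alpha)-1)$ for $k\ne0$. By (3), for $k\ge1$,
$$|\psi_{-k}|=|\psi_k|\asymp e^{-Lk}\,\frac{\|k\kappa\|}{k\|k\alpha\|}, \tag{7}$$
with absolute implied constants. If $\|k\alpha\|\ge1/(2k)$, this gives $|\psi_k|\le Ce^{-Lk}$.

Otherwise, let $p$ be the integer nearest to $k\alpha$. By (F2), $(p,k)=(\ell p_n,\ell q_n)$ for some $n$ and some integer $\ell\ge1$. Thus
$$\|k\alpha\|=\ell\,|q_n\alpha-p_n|\ge\frac{\ell}{2q_{n+1}},\qquad \|k\kappa\|\le\ell\,\|q_n\kappa\|. \tag{8}$$
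The factor $\ell$ cancels in (7). Using (5) and $q_n\le k$, we get
$$|\psi_k|\le Ce^{-Lk}\,\frac{q_{n+1}\|q_n\kappa\|}{k}\le Ce^{-Lk}\big(e^{\delta_nq_n}+1\big). \tag{9}$$

Let $d>\delta$. Then $d>0$ by Step 0, so $e^{\delta_nq_n}\le C_de^{dq_n}\le C_de^{dk}$. In both cases, therefore, $|\psi_{\pm k}|=O(e^{-(L-d)k})$. Hence $\psi=\sum\psi_k\mathbf e(kx)$ is holomorphic in $S_{L-\delta}$. By construction,
$$g(x)=\psi(x+\alpha)-\psi(x).$$

### Step 4. Decay

By (4), the nonzero distribution $F=e^{-\psi}f$ satisfies $F(x+\alpha)=\mathbf e(\kappa-t)F(x)$. That is,
$$\big(\mathbf e(k\alpha)-\mathbf e(\kappa-t)\big)F_k=0\qquad\text{for all }k.$$
The numbers $\mathbf e(k\alpha)$ are distinct, so exactly one coefficient $c=F_j$ is nonzero. Thus
$$\kappa\equiv t+j\alpha\pmod 1,\qquad u(x)=c\,\mathbf e(jx)\,\frac{e^{\psi(x)}}{a(x)}. \tag{10}$$
This function is holomorphic in $S_{L-\delta}$. Hence $u_k=O(e^{-h|k|})$ for every $h<L-\delta$. Taking $h=L-\delta-\varepsilon/2$ gives the stated bound for large $|k|$.

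### Step 5. Pure point spectrum

An exponentially decaying solution lies in the domain of $H$, by the equation itself. So (F3) and Step 4 show that spectrally almost every $E$ in $\{L>\delta\}$ is an eigenvalue. There are only countably many eigenvalues. The set $\{L=\delta\}$ has at most two points, because the right side of (1) is strictly convex in $E$. Hence the spectral measure on $\{L\ge\delta\}$ is carried by a countable set, and is pure point. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1. Write $\delta_n^+=\max(\delta_n,0)$.

**Theorem 2.** *Let $L=L(E)>\delta$, and let $\kappa=\kappa(E)$ be as in Step 1.*

*(a) $E$ is an eigenvalue if and only if $\kappa\in t+\alpha\mathbb Z+\mathbb Z$. These eigenvalues are dense in $\{L\ge\delta\}$.*

*(b) Every eigenfunction $u$ at $E$ satisfies*
$$\limsup_{|k|\to\infty}\frac{\ln|u_k|}{|k|}=-(L-\delta).$$

*(c) For every eigenfunction $u$ at $E$, every $\varepsilon>0$ and all large $n$,*
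$$|u_k|\le e^{-(L-\delta_n^+-\varepsilon)|k|}\qquad\text{whenever}\quad q_n/12\le|k|\le q_{n+1}/2 .$$

Part (a) is the quantization condition, proved in this range in [JL]. Part (b) shows that the exponent in Theorem 1 cannot be improved for any of these eigenfunctions. I know of no published proof of it, although a finer study of the eigenfunctions is announced in [HJY]. Part (c) is the local estimate of [HJY, Lemma 6.1], with $\delta_n$ read as its positive part.

**Proof of (a).** Necessity is contained in (10). Conversely, suppose $\kappa\equiv t+j\alpha$. Then (5) holds by the triangle inequality, so Step 3 applies. Formula (10) with $c=1$ defines an exponentially decaying $u\ne0$ that satisfies (2). In coefficients, (2) reads $(\tau_k-i)(au)_k=(\tau_k+i)(bu)_k$, which simplifies to $Hu=Eu$.

For density, write $w=e^{-L+i\pi\kappa}$ with $-1<\kappa<0$. Then
$$\lambda=-2\sinh L\,\sin\pi\kappa,\qquad E=2\cosh L\,\cos\pi\kappa .$$
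So $\kappa$ determines $L$, and then $E$. The continuous function $\kappa(E)$ is therefore strictly monotone. Since $t+\alpha\mathbb Z+\mathbb Z$ is dense, the eigenvalues are dense in the open set $\{L>\delta\}$. By the strict convexity in Step 5, the closure of this set is $\{L\ge\delta\}$. ∎

**Proof of (b).** If the claim fails, then by Theorem 1 both $u$ and $f=au$ are holomorphic in $S_h$ for some $h>L-\delta$. By (2),
$$b(x)f(x)=\mathbf e(t)\,a(x)f(x+\alpha)\qquad\text{in }S_h .$$
Consequently:

$(*)$ *If $f(y)=0$ with $y\in S_h$, then $b(y-r\alpha)=0$ for some integer $r\ge1$.*

Otherwise $f$ would vanish at all the points $y-r\alpha$. These are dense in a circle in $S_h$, so $f$ would be zero.

Suppose first that $\delta=0$, so $h>L$. Take $y\in S_h$ with $\mathbf e(y)=w$. Then $a(y)=0$, so $f(y)=0$. The only zero of $b$ with the same imaginary part as $y$ is $y-\kappa$. By $(*)$, $\kappa\in\alpha\mathbb Z+\mathbb Z$. By (10), $t\in\alpha\mathbb Z+\mathbb Z$, which is excluded.

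Now suppose that $\delta>0$. We may assume $h<L$. Then $b$ has no zeros in $S_h$, and by $(*)$ neither has $f$. Thus $\psi'=f'/f-2\pi ij$ extends holomorphically to $S_h$. On the other hand, (10) and (F1) give $q_{n+1}\|q_n\kappa\|\ge e^{\delta_nq_n}-|j|$. So (7) yields
$$q_n|\psi_{q_n}|\ge C^{-1}e^{-Lq_n}\big(e^{\delta_nq_n}-|j|\big).$$
Along a subsequence with $\delta_n\to\delta$, this contradicts $h>L-\delta$. ∎

**Proof of (c).** It suffices to prove the bound with $3\varepsilon$ in place of $\varepsilon$, where $0<3\varepsilon<L-\delta$. For large $n$, the number $h=L-\delta_n^+-2\varepsilon$ is positive.

Let $N$ be the least index greater than $n$ with $\delta_N>\varepsilon$, and put $D(k)=\operatorname{dist}(k,q_N\mathbb Z)$. If there is no such index, put $N=\infty$ and $D(k)=|k|$. The function $D$ is subadditive, and $D(k)\le|k|$, with equality for $|k|\le q_{n+1}/2$. So the norm
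$$|\varphi|_*=\sum_ke^{hD(k)}|\varphi_k|$$
is submultiplicative. Below, constants may also depend on $\varepsilon$.

We claim that $|\psi|_*=o(q_n)$. By symmetry, it suffices to sum over $k\ge1$. The terms with $\|k\alpha\|\ge1/(2k)$ contribute $O(1)$. Each other $k$ satisfies (8) and (9) with some index $\nu$ in place of $n$, where $q_\nu\mid k$. We group these terms according to $\nu$.

* If $\nu<n$, then $\|k\alpha\|^{-1}\le2q_n$ by (8). By (7), these terms contribute at most $C\sum_ke^{-2\varepsilon k}\min(2q_n,\|k\alpha\|^{-1})$. This is $o(q_n)$ by dominated convergence.
* If $n\le\nu<N$, then $\delta_\nu^+\le\delta_n^++\varepsilon$. By (9), the $k$-th term is at most $Ce^{-\varepsilon k}$. These terms contribute $O(1)$.
* If $\nu=N$, then $D(k)=0$. If $\nu>N$, then $k\ge q_{N+1}\ge e^{\varepsilon q_N}$, so $e^{hD(k)}\le e^{Lq_N}\le k^{L/\varepsilon}$. Together these terms contribute at most $\sum_kk^{L/\varepsilon}|\psi_k|=O(1)$.

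This proves the claim. Also $|1/a|_*\le C$, because $1/a$ is holomorphic in $S_L$ and $h\le L-2\varepsilon$. By (10),
$$|u|_*\le Ce^{|\psi|_*}=e^{o(q_n)}.$$
Hence $|u_k|\le e^{o(q_n)-h|k|}$ for $|k|\le q_{n+1}/2$. If $n$ is large and $|k|\ge q_n/12$, the term $o(q_n)$ is at most $\varepsilon|k|$. ∎

## Appendix. The standard proof of (F3)

Let $P$ be the projection-valued spectral measure of $H$, and let $\mathbf 1_k$ be the standard basis vectors. Put
$$c_k=1+|k|,\qquad \mu_{km}(B)=\langle\mathbf 1_k,P(B)\mathbf 1_m\rangle,\qquad \mu=\sum_kc_k^{-2}\mu_{kk}.$$
The finite measure $\mu$ has the same null sets as $P$. By the Cauchy–Schwarz inequality, $|\mu_{km}(B)|\le c_kc_m\mu(B)$. So the densities $\rho_{km}=d\mu_{km}/d\mu$ satisfy, $\mu$-almost everywhere,
$$|\rho_{km}|\le c_kc_m,\qquad \sum_kc_k^{-2}\rho_{kk}=1 .$$
For bounded Borel sets $B$, we have $\int_BE\,d\mu_{km}=\langle H\mathbf 1_k,P(B)\mathbf 1_m\rangle$. Hence, for $\mu$-almost every $E$, each sequence $k\mapsto\rho_{km}(E)$ solves $Hu=Eu$. These sequences grow at most linearly, and at least one of them is nonzero. ∎
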